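\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\DeclareMathOperator{\tr}{tr}
\newcommand{\N}{\mathcal N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\title{Harmonic Four-Manifolds and Projective Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
A metric of any signature is harmonic if its volume density in normal coordinates depends only on the distance from the center. The Lichnerowicz conjecture, according to which harmonic $4$-manifolds are locally symmetric, was proved in the 1940s for definite and for Lorentzian metrics, and it fails for Ricci-flat metrics of signature $(2,2)$. We give the local classification of harmonic $4$-manifolds in every signature. The non-symmetric ones with non-zero scalar curvature are exactly the Einstein metrics attached to non-flat projective structures on surfaces. In particular, every non-round sphere of positive curvature yields a complete, simply connected harmonic $4$-manifold which has the volume density of the complex hyperbolic plane but is not locally homogeneous. The distance-like isoparametric functions of Damek--Ricci spaces have counterparts on these manifolds.
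\end{abstract}
\maketitle

\section{Introduction}

Harmonic manifolds, in which all small geodesic spheres are isoparametric hypersurfaces, go back to E.~T.~Copson and H.~S.~Ruse \cite{CR}. The conjecture of A.~Lichnerowicz \cite{Li} says that they are locally symmetric in dimension $4$. For positive definite metrics, it was confirmed by A.~G.~Walker \cite{Wa49}. The same conclusion was reached by Y.~Nikolayevsky \cite{Ni} in dimension $5$, by Z.~I.~Szab\'o \cite{Sz} for compact simply connected manifolds, and recently by X.~Wan \cite{Wan} for all closed manifolds. E.~Damek and F.~Ricci \cite{DR} found non-symmetric harmonic Lie groups, and J.~Heber \cite{He} classified the homogeneous harmonic manifolds. In their study of sphere-like isoparametric hypersurfaces of Damek--Ricci spaces, B.~Csik\'os and M.~Horv\'ath \cite{CH} recall the problem whether a harmonic manifold has to be homogeneous.

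The classical theory, as presented by H.~S.~Ruse, A.~G.~Walker, and T.~J.~Willmore \cite{RWW}, allows metrics of any signature. Lichnerowicz and Walker \cite{LW} showed that Lorentzian harmonic manifolds have constant curvature. In dimension $4$, this leaves the neutral signature $(2,2)$, where there are many non-symmetric examples, see \cite{RWW}. These classical examples are simply harmonic: their volume density is identically $1$, so they are Ricci-flat. The following questions remain.

\begin{question}\label{Q:1}
What are the harmonic $4$-manifolds of arbitrary signature?
\end{question}

\begin{question}\label{Q:2}
Can a complete, simply connected harmonic manifold have the volume density of a Damek--Ricci space without being homogeneous?
\end{question}

We answer Question \ref{Q:1} by a local classification, and show that the answer to Question \ref{Q:2} is affirmative for indefinite metrics, already in dimension $4$. We do not settle the homogeneity problem for positive definite metrics, as our examples rely on null planes.

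Both answers involve the following metrics. Let $\Sigma$ be a surface with a torsion-free connection $\nabla^\Sigma$. Denote by $\Gamma_{ij}^k$ its Christoffel symbols and by $\rho$ the symmetric part of its Ricci tensor. Given a constant $\kappa$ and a symmetric $2$-tensor $\Phi$ on $\Sigma$, define a neutral metric in the canonical coordinates $(x^i,\xi_i)$ of $T^*\Sigma$ by
\begin{equation}\label{eq:metric}
g=2\,dx^i\,d\xi_i+\bigl(4\kappa\,\xi_i\xi_j-2\Gamma_{ij}^k\xi_k+\Phi_{ij}\bigr)\,dx^i\,dx^j .
\end{equation}
We call $g$ a \emph{model metric} if $\rho=\kappa\Phi$. Our main result, Theorem \ref{thm:main}, states that the model metrics are harmonic, and that locally they are the only $4$-dimensional harmonic metrics besides the real and complex space forms. The local description holds at every point if the scalar curvature is non-zero, and on a dense open set otherwise. Analyticity is not assumed.

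The model metrics themselves are known. For $\kappa=0$, they are Riemann extensions, whose harmonicity belongs to the classical theory \cite{RWW}; see also A.~Derdzinski \cite{De08}. For $\kappa\ne0$, they were found as metrics with constant Jacobi eigenvalues (Osserman metrics) by J.~C.~D\'iaz-Ramos, E.~Garc\'ia-R\'io, and R.~V\'azquez-Lorenzo \cite{DGV}, and brought to the form \eqref{eq:metric} by E.~Calvi\~no-Louzao et al.\ \cite{CGGV}. M.~Dunajski and T.~Mettler \cite{DM} discovered that they depend only on the projective class of $\nabla^\Sigma$. These papers characterize them among half conformally flat Einstein metrics by the existence of a parallel field of null planes. The main new step here is that harmonicity forces such a field to exist. The Osserman condition does not, by examples of Derdzinski \cite{De09}.

Section \ref{sec:prelim} contains the facts we need on volume densities. In Section \ref{sec:model}, we compute the density of the model metrics. Section \ref{sec:Weyl} translates the first three Ledger identities into a statement on binary quintics, from which we obtain the parallel null planes in Section \ref{sec:parallel}. One case escapes these identities and is excluded by the term of order $8$ of the density. The classification is completed in Section \ref{sec:classification}, and the complete non-homogeneous examples are constructed in Section \ref{sec:complete}. In Section \ref{sec:isop}, we extend the isoparametric functions of \cite{CH} to the model metrics. Section \ref{sec:higher} gives non-homogeneous examples in higher dimensions.

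\section{Harmonic manifolds of arbitrary signature}\label{sec:prelim}

Let $(M,g)$ be a connected smooth pseudo-Riemannian manifold of dimension $n$ and scalar curvature $s$. We set $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, $R_v=R(\cdot,v)v$, and $R'_v=(\nabla_vR)(\cdot,v)v$. The volume density $\omega(v)$ is the Jacobian of $\exp_p$ at $v\in T_pM$. If $v$ is not null and $\gamma(t)=\exp_p(tv)$, then $r^{n-1}\omega(rv)=\det A(r)$, where, in a parallel frame of $\dot\gamma^\perp$,
\[
A''+R_{\dot\gamma}A=0,\qquad A(0)=0,\qquad A'(0)=\mathrm{Id}.
\]

\begin{definition}
The manifold is harmonic if for each $p\in M$, the density $\omega(v)$ is a function of $g(v,v)$ near the origin of $T_pM$.
\end{definition}

The Taylor expansion of $\omega$ gives the Ledger identities (see \cite{RWW} or \cite[Ch.~6]{Be}; the derivation does not depend on the signature). We use three of them: on a harmonic manifold, there are constants $c_1,c_2,c_3$ such that
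\begin{equation}\label{eq:Ledger}
\tr R_v=c_1\,g(v,v),\qquad \tr R_v^2=c_2\,g(v,v)^2,\qquad \tr\bigl(32R_v^3-9(R_v')^2\bigr)=c_3\,g(v,v)^3 .
\end{equation}
Being polynomial, these hold for complex tangent vectors as well. The first one says that $g$ is Einstein.

We also need a form of the classical Gelfand--Yaglom formula.

\begin{lemma}\label{lem:GY}
Let $K$ be a constant and $N(t)$ be a smooth family of complex symmetric matrices. Let $A_\lambda$ solve $A''+(K+\lambda N)A=0$, $A(0)=0$, $A'(0)=\mathrm{Id}$. If $r>0$ is small and $G$ is the Dirichlet Green function of $-d^2/dt^2-K$ on $[0,r]$, then
\[
\ln\frac{\det A_1(r)}{\det A_0(r)}=-\sum_{j=1}^\infty\frac1j\int_{[0,r]^j}G(t_1,t_2)G(t_2,t_3)\cdots G(t_j,t_1)\,\tr\bigl(N(t_1)\cdots N(t_j)\bigr)\,dt_1\cdots dt_j .
\]
\end{lemma}

\begin{proof}
Let $C_\lambda$ solve the same equation with $C_\lambda(r)=0$, $C_\lambda'(r)=-\mathrm{Id}$. The Wronskian $C_\lambda^TA_\lambda'-(C_\lambda')^TA_\lambda$ is constant and equals $A_\lambda(r)$. Thus the Green function of $-d^2/dt^2-K-\lambda N$ satisfies $G_\lambda(t,t)=A_\lambda(t)A_\lambda(r)^{-1}C_\lambda(t)^T$. The Wronskian of $C_\lambda$ and $\partial_\lambda A_\lambda$ has derivative $-C_\lambda^TNA_\lambda$, whence $\partial_\lambda A_\lambda(r)=-\int_0^rC_\lambda^TNA_\lambda\,dt$ and
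\[
\partial_\lambda\ln\det A_\lambda(r)=-\int_0^r\tr\bigl(G_\lambda(t,t)N(t)\bigr)\,dt .
\]
Insert the Neumann series $G_\lambda=G+\lambda GNG+\cdots$ and integrate over $\lambda\in[0,1]$.
\end{proof}

\section{The volume density of the model metrics}\label{sec:model}

Consider first an arbitrary metric of the form
\begin{equation}\label{eq:Walker}
g=2\,dx^i\,d\xi_i+B_{ij}(x,\xi)\,dx^i\,dx^j\qquad(i,j=1,2).
\end{equation}
Write $\partial_i=\partial/\partial x^i$ and $\partial^i=\partial/\partial\xi_i$. By the Koszul formula, the null plane field $\N$ spanned by $\partial^1,\partial^2$ is parallel, and modulo $\N$, we have
\[
\nabla_{\partial^l}\partial_j\equiv0,\qquad \nabla_{\partial_i}\partial_j\equiv\tilde\Gamma_{ij}^k\partial_k,\qquad\text{where }\ \tilde\Gamma_{ij}^k=-\tfrac12\partial^kB_{ij}.
\]
Let $\tilde R$ be the curvature of the surface connection with symbols $\tilde\Gamma_{ij}^k(\cdot,\xi)$ for fixed $\xi$. Then
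\begin{equation}\label{eq:curv}
R(\partial_i,\partial_j)\partial_k\equiv\tilde R(\partial_i,\partial_j)\partial_k,\qquad
R(\partial^l,\partial_i)\partial_j\equiv-\tfrac12(\partial^k\partial^lB_{ij})\,\partial_k,\qquad R(\partial^k,\partial^l)\partial_j\equiv0 .
\end{equation}

\begin{lemma}\label{lem:Jacobi}
Let $v=a+\alpha$ be a non-null vector, where $a=a^i\partial_i$ and $\alpha\in\N$, and let $\ell=\N\cap v^\perp$.
\begin{enumerate}[label=\emph{(\roman*)}]
\item If $\partial^k\partial^lB_{ij}=4\kappa(\delta_i^k\delta_j^l+\delta_j^k\delta_i^l)$ at the base point of $v$, then $R_v$ preserves the flag $\ell\subset\ell^\perp\cap v^\perp\subset v^\perp$, and its eigenvalue on the middle quotient is $4\kappa\,g(v,v)$.
\item If $g$ is of the form \eqref{eq:metric}, then the other two eigenvalues are both $\kappa\,g(v,v)+(\rho-\kappa\Phi)(a,a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:curv}, for $X\in\N$ and arbitrary $Y,Z$, we have
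\begin{equation}\label{eq:mixed}
R(X,Y)Z\equiv-2\kappa\bigl(g(X,Y)Z+g(X,Z)Y\bigr)\pmod\N .
\end{equation}
Hence $R_v$ preserves $\ell^\perp=\N\oplus\R v$, and being self-adjoint, it preserves $\ell$. Take $X\in\N$ with $g(X,v)=1$. The middle quotient is spanned by $X_0=X-v/g(v,v)$. We have $g(X_0,X_0)=-1/g(v,v)$ and $g(R_vX_0,X_0)=g(R_vX,X)=-4\kappa$, which gives the eigenvalue.

(ii) The eigenvalues on $\ell$ and on its dual $T_pM/\ell^\perp$ agree. Here $\tilde\Gamma_{ij}^k=\Gamma_{ij}^k+\Upsilon_i\delta_j^k+\Upsilon_j\delta_i^k$ with the constants $\Upsilon_i=-2\kappa\xi_i$. The formula for a projective change of a surface connection gives, for $b=b^i\partial_i$ and modulo $a$,
\[
\tilde R(b,a)a\equiv\bigl(\rho(a,a)-(\nabla^\Sigma_a\Upsilon)(a)+\Upsilon(a)^2\bigr)b=\bigl(\rho(a,a)-2\kappa\,\Gamma_{ij}^k\xi_ka^ia^j+4\kappa^2\xi(a)^2\bigr)b .
\]
By \eqref{eq:mixed}, $R(b,\alpha)a\equiv2\kappa\,g(\alpha,a)b$ modulo $\ell^\perp$. The sum of the two coefficients of $b$ is the stated number.
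\end{proof}

\begin{proposition}\label{prop:model}
The metric \eqref{eq:metric} is Einstein if and only if $\rho=\kappa\Phi$. In that case, $s=24\kappa$, and the metric is harmonic with density
\begin{equation}\label{eq:density}
\omega(v)=\Bigl(\frac{\sin z}{z}\Bigr)^3\cos z,\qquad z^2=\kappa\,g(v,v).
\end{equation}
\end{proposition}

\begin{proof}
Lemma \ref{lem:Jacobi} gives $\tr R_v=6\kappa\,g(v,v)+2(\rho-\kappa\Phi)(a,a)$. The last term is a degenerate quadratic form in $v$, so it is a multiple of $g$ only if it vanishes. Suppose that it does. Along a non-null geodesic, the flag of Lemma \ref{lem:Jacobi} is parallel. In a parallel frame adapted to it, $R_{\dot\gamma}$ is triangular with constant diagonal $(z^2,4z^2,z^2)$. Therefore $A(1)$ is triangular with diagonal $\bigl(\frac{\sin z}z,\frac{\sin2z}{2z},\frac{\sin z}z\bigr)$. This proves \eqref{eq:density} for non-null vectors, and for null vectors by continuity.
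\end{proof}

For $\kappa=-\frac14$ and $g(v,v)=r^2$, we get $\cosh(r/2)\bigl(\frac{\sinh(r/2)}{r/2}\bigr)^3$, the density of the Damek--Ricci space $\C\mathbf H^2$.

\section{The Weyl tensor of a harmonic four-manifold}\label{sec:Weyl}

We recall some standard facts on Einstein $4$-manifolds, see \cite{PR}. All bundles are complexified, so the signature plays no role. Locally, $T_\C M=S\otimes S'$, where $S$ and $S'$ are plane bundles with connections and parallel area forms $\epsilon$, $\epsilon'$, and $g=\epsilon\otimes\epsilon'$. The null vectors are the products $u\otimes u'$. The $2$-forms split as $\Lambda^+\oplus\Lambda^-$, where $\Lambda^+$ consists of the quadratic forms on $S$. Complex conjugation exchanges $\Lambda^+$ and $\Lambda^-$ in Lorentzian signature and preserves them otherwise.

The curvature operator is $\frac s{12}+W^++W^-$, where $W^\pm$ is a trace-free symmetric endomorphism of $\Lambda^\pm$. If $g(v,v)=1$, then $\iota_\pm(e)=\sqrt2\,(e\wedge v)^\pm$ defines isometries $\iota_\pm\colon v^\perp\to\Lambda^\pm$, and on $v^\perp$,
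\begin{equation}\label{eq:Rv}
R_v=\tfrac s{12}+\tfrac12\,\iota_+^{-1}W^+\iota_++\tfrac12\,\iota_-^{-1}W^-\iota_- .
\end{equation}

The null elements of $\Lambda^+$ are the squares $\sigma=o^2$ of linear forms $o$ on $S$. The kernel of such a $2$-form $\sigma\neq0$ is the null plane $\ker o\otimes S'$. Trace-free symmetric endomorphisms of $\Lambda^+$ form an irreducible $\mathrm{SL}(S)$-module, which we identify with the quartic forms on $S$ by $\sigma\otimes\sigma\leftrightarrow o^4$. Let
\[
\Psi=b_0x^4+4b_1x^3y+6b_2x^2y^2+4b_3xy^3+b_4y^4
\]
correspond to $W^+$. Then $W^+(o^2)=0$ if and only if $o^3$ divides $\Psi$, and $\tr(W^+)^2$ is a non-zero constant multiple of $I(\Psi)=b_0b_4-4b_1b_3+3b_2^2$. In particular, $\Psi$ is $I$-orthogonal to $o^4$ if and only if $o$ divides $\Psi$. The second Bianchi identity says that there are quintic forms $Q_{u'}$ on $S$, depending linearly on $u'\in S'$, such that
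\begin{equation}\label{eq:Bianchi}
\nabla_{u\otimes u'}\Psi=\partial_uQ_{u'} ,
\end{equation}
where $\partial_u$ is the derivative of a polynomial in the direction $u$.

Finally, $R(X,Y)$ acts on $\Lambda^+\cong\mathfrak{sl}(S)$ as a non-zero constant multiple of the bracket with $(W^++\frac s{12})(X\wedge Y)^+$. The normalizer of a null line $\C\sigma$ is $\sigma^\perp$. Thus, if $\C\sigma$ is parallel, then the image of $W^++\frac s{12}$ lies in $\sigma^\perp$, and since $W^+$ is symmetric and trace-free,
\begin{equation}\label{eq:eigen}
W^+\sigma=-\tfrac s{12}\sigma,\qquad\text{and the eigenvalues of $W^+$ are }-\tfrac s{12},\ \tfrac s6,\ -\tfrac s{12}.
\end{equation}

For the rest of this section and in the next one, $M$ is a harmonic $4$-manifold. The first lemma is well known.

\begin{lemma}\label{lem:half}
At each point, $W^+=0$ or $W^-=0$. The function $\tr(W^+)^2+\tr(W^-)^2$ is constant.
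\end{lemma}

\begin{proof}
For a unit vector $v$, put $P_v=\iota_+\iota_-^{-1}W^-\iota_-\iota_+^{-1}$. By \eqref{eq:Ledger} and \eqref{eq:Rv},
\[
c_2=\tfrac{s^2}{48}+\tfrac14\tr(W^+)^2+\tfrac14\tr(W^-)^2+\tfrac12\tr(W^+P_v).
\]
The group $\mathrm{SL}(S)$ acts trivially on $\Lambda^-$, so $P_{hv}=hP_vh^{-1}$ for $h\in\mathrm{SL}(S)$. Hence $W^+$ is orthogonal to the difference of any two elements of the orbit of $P_v$. If $W^-\ne0$, then these differences span the whole irreducible module, and $W^+=0$. The second statement now follows from the displayed equation.
\end{proof}

\begin{lemma}\label{lem:quintic}
Let $\mathcal Q$ be a non-zero linear space of binary quintics such that $I(\partial_uQ)=0$ for all $Q\in\mathcal Q$ and all $u$. Then there is a linear form $o\ne0$, unique up to a factor, such that $o^4$ divides every element of $\mathcal Q$.
\end{lemma}

\begin{proof}
For $Q=\sum_i\binom5ia_ix^{5-i}y^i$, the assumption reads
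\begin{equation}\label{eq:quintic}
a_0a_4-4a_1a_3+3a_2^2=0,\qquad a_0a_5-3a_1a_4+2a_2a_3=0,\qquad a_1a_5-4a_2a_4+3a_3^2=0 .
\end{equation}
Choose coordinates with $a_0=0$. If $a_1=0$, then \eqref{eq:quintic} gives $a_2=a_3=0$, so $y^4$ divides $Q$. If $a_1\ne0$, a substitution $x\mapsto x+cy$ makes $a_2=0$. Then $a_3=a_4=a_5=0$, so $x^4$ divides $Q$. Thus every non-zero $Q\in\mathcal Q$ has a fourfold factor, which is unique as the degree is $5$.

Suppose that two non-zero elements have different fourfold factors, say $x^4$ and $y^4$. Their sum has $a_2=a_3=0$, $(a_0,a_1)\ne0$, and $(a_4,a_5)\ne0$. But \eqref{eq:quintic} becomes $a_0a_4=a_1a_5=a_0a_5-3a_1a_4=0$, and together with $(a_0,a_1)\ne0$, this forces $a_4=a_5=0$.
\end{proof}

Let $p$ be a point at which the Weyl tensor is not zero. By Lemma \ref{lem:half}, the signature is not Lorentzian, and we may assume that $W^-=0$ and $W=W^+$ is nowhere zero on a contractible neighborhood $U$ of $p$.

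\begin{proposition}\label{prop:o}
On the open set $U_1=\{\nabla W\ne0\}\subset U$, there is a continuous field of lines $\C o\subset S^*$ such that
\begin{enumerate}[label=\emph{(\roman*)}]
\item $o^3$ divides $\nabla_v\Psi$ for all $v$, and $o^4$ divides $\nabla_v\Psi$ for $v\in\ker o\otimes S'$;
\item $o$ divides $\Psi$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:Rv}, $\tr R_v^3$ is the same for all unit vectors $v$ at a point, and $R_v'=\frac12\iota_+^{-1}(\nabla_vW)\iota_+$. The third identity of \eqref{eq:Ledger} shows that the quadratic form $\tr(\nabla_vW)^2$ is a multiple of $g(v,v)$, so it vanishes on null vectors. By \eqref{eq:Bianchi}, Lemma \ref{lem:quintic} applies to the forms $Q_{u'}$. This defines $\C o$, which is continuous by its uniqueness, and (i) follows from \eqref{eq:Bianchi}.

Let $Q_{u'}=o^4m\ne0$. Then $\partial_uQ_{u'}$ is a non-zero multiple of $o^4$ for a suitable $u$: take $u\notin\ker o$ if $m\in\C o$, and $0\ne u\in\ker o$ otherwise. Since $I(\Psi)$ is constant by Lemma \ref{lem:half}, $\Psi$ is $I$-orthogonal to its covariant derivatives, hence to $o^4$. This gives (ii).
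\end{proof}

\section{Parallel null planes}\label{sec:parallel}

\begin{lemma}\label{lem:N}
If $\Psi=o^4$ on an open subset of $U$ for a smooth section $o$ of $S^*$, then $\C o$ is parallel there.
\end{lemma}

\begin{proof}
We have to show that the $1$-form $\beta(v)=\epsilon(o,\nabla_vo)$ vanishes. Changing the sign of $g$ if necessary, we may assume that there are real vectors with $g(v,v)=1$. Along the geodesic of such a vector, identify $\dot\gamma^\perp$ with $\Lambda^+$ by the parallel map $\iota_+$, and trivialize the bundles by parallel transport. The Jacobi operator becomes $\frac s{12}+N(t)$, where $N=\frac12\sigma\otimes\sigma$ and $\sigma=o^2$. There is a constant $c\ne0$ such that for $t,t'\in[0,r]$,
\[
\langle\sigma(t),\sigma(t')\rangle=c\,\epsilon\bigl(o(t),o(t')\bigr)^2=c\,(t-t')^2\bigl(\beta(v)^2+O(r)\bigr).
\]
We apply Lemma \ref{lem:GY}. We have
\[
\tr\bigl(N(t_1)\cdots N(t_j)\bigr)=2^{-j}\langle\sigma(t_1),\sigma(t_2)\rangle\cdots\langle\sigma(t_j),\sigma(t_1)\rangle,
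\]
and $G(t,t')=\frac{t(r-t')}r\bigl(1+O(r^2)\bigr)$ for $t\le t'$. The first term of the series is zero, and the $j$th term is bounded by $(Cr^4)^j$ for a constant $C$. Consequently,
\[
\ln\frac{r^3\omega(rv)}{\det A_0(r)}=-\frac{c^2}4\,\beta(v)^4\,r^8\iint_{0\le t\le t'\le1}t^2(1-t')^2(t-t')^4\,dt\,dt'+O(r^9).
\]
For small $r$, the left-hand side is the same for any two unit vectors at a point, and the integral is positive. Hence $\beta(v)^4=c'g(v,v)^2$ with a number $c'$, identically in $v$. The complex kernel of $\beta$ has dimension at least $3$, so it contains a non-null vector. Thus $c'=0$ and $\beta=0$.
\end{proof}

\begin{lemma}\label{lem:dense}
There is a dense open subset $U'\subset U$ such that $S^*$ has a parallel line subbundle near each point of $U'$. On $U'\cap U_1$, the line $\C o$ of Proposition \ref{prop:o} is parallel.
\end{lemma}

\begin{proof}
In the interior of $U\setminus U_1$, the local holonomy algebra of $S$ annihilates $\Psi\ne0$. It is a proper subalgebra of $\mathfrak{sl}(S)$ even after taking its complex span, so it is solvable and preserves a line.

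On a dense open subset of $U_1$, the linear factors of $\Psi$ have locally constant multiplicities, and therefore they are smooth. There we can write $\Psi=o^kP$ with smooth $o$ and $P$, where $o$ does not divide $P$, and $k\ge1$ by Proposition \ref{prop:o}~(ii). If $k=4$, we use Lemma \ref{lem:N}. If $k\le3$, then $o^k$ divides
\[
\nabla_v\Psi=k\,o^{k-1}(\nabla_vo)P+o^k\,\nabla_vP
\]
by Proposition \ref{prop:o}~(i), so $\nabla_vo\in\C o$.
\end{proof}

As harmonic metrics of neutral signature need not be analytic, the remaining points require an argument.

\begin{proposition}\label{prop:parallel}
The bundle $\Lambda^+$ has a parallel null line subbundle on a neighborhood of $p$.
\end{proposition}

\begin{proof}
\textbf{Case (i):} $s=0$. By \eqref{eq:eigen}, any parallel line $\C o$ satisfies $o^3\mid\Psi$. So $\Psi$ has a triple factor on $U'$, and by continuity on $U$. This factor $\C o$ is unique, hence continuous. It is parallel on $U'$, so $o^3$ divides all iterated covariant derivatives of $\Psi$ on $U'$, and again by continuity on $U$.

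Along a smooth curve in $U$, use a parallel frame of $S$. For each $t_0$, Taylor's formula gives
\[
\Psi(t)=o(t_0)^3m(t)+O(|t-t_0|^5)
\]
with linear forms $m(t)$. The roots of a non-zero binary quartic are locally H\"older continuous in the coefficients with exponent $1/4$. Thus three of the four roots of $\Psi(t)$ are within $O(|t-t_0|^{5/4})$ of the root of $o(t_0)$, and the triple root of $\Psi(t)$ is among them. Therefore $\C o(t)$ has derivative zero at every $t_0$, that is, $\C o$ is parallel on $U$.

\textbf{Case (ii):} $s\ne0$. By \eqref{eq:eigen} and continuity, $W$ has the simple eigenvalue $\frac s6$ on $U$. Let $\Omega$ be a smooth unit eigenform, and let $\sigma_+,\sigma_-$ be a null frame of $\Omega^\perp$, with kernels $\N_+,\N_-$. The line $\C\sigma_\pm$ is parallel if and only if the $1$-form $\beta_\pm=\langle\nabla\sigma_\pm,\Omega\rangle=-\langle\sigma_\pm,\nabla\Omega\rangle$ vanishes. By \eqref{eq:eigen}, these are the only null lines that can be parallel. Hence at each point of $U'$, and so of $U$, one of the forms $\beta_\pm$ is zero. The open sets
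\[
U_+=\{\beta_-\ne0\},\qquad U_-=\{\beta_+\ne0\}
\]
are therefore disjoint, and their union is $\{\nabla\Omega\ne0\}$. It suffices to show that $p$ is not in the closure of both.

Conjugation permutes the two planes $\N_\pm$. If it exchanges them, then $U_+=U_-$, so both are empty. Assume that the planes are real. We claim that on $U_+$,
\begin{equation}\label{eq:leaf}
\nabla_X(\nabla\Omega)=0\qquad\text{for all }X\in\N_+ .
\end{equation}
Differentiating $W\Omega=\frac s6\Omega$, we get $(\frac s6-W)\nabla_X\Omega=(\nabla_XW)\Omega$, and $\frac s6-W$ is invertible on $\Omega^\perp$. In particular, $U_+\subset U_1$, and $\C o^2=\C\sigma_+$ on $U_+$ by Lemma \ref{lem:dense} and continuity. For $X\in\N_+$, Proposition \ref{prop:o}~(i) says that $\nabla_XW$ is a multiple of $\sigma_+\otimes\sigma_+$, so $\nabla_X\Omega=0$. Since $\N_+$ is parallel on $U_+$, this gives $\nabla^2_{Y,X}\Omega=0$ for all $Y$, whence $\nabla^2_{X,Y}\Omega=R(X,Y)\Omega$. By \eqref{eq:eigen}, there is a function $\psi$ with
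\begin{equation}\label{eq:W}
W+\tfrac s{12}=\tfrac s4\,\Omega\otimes\Omega+\psi\,\sigma_+\otimes\sigma_+ .
\end{equation}
As $\sigma_+(X,Y)=0$, this operator maps $(X\wedge Y)^+$ into $\C\Omega$. So $R(X,Y)\Omega=0$, which proves \eqref{eq:leaf}.

By \eqref{eq:leaf}, a curve in $U$ tangent to $\N_+$ cannot leave $U_+$: at the first point outside $U_+$, we would still have $\nabla\Omega\ne0$, so this point would lie in the open set $U_-$, which is impossible. Similarly, curves tangent to $\N_-$ cannot leave $U_-$. Since $TU=\N_+\oplus\N_-$, the inverse function theorem, applied to the composition of the flows of four vector fields, shows that any two points close enough to $p$ can be joined by a piecewise smooth curve tangent to $\N_+$ followed by one tangent to $\N_-$. If the first point were in $U_+$ and the second one in $U_-$, then the junction would lie in $U_+\cap U_-=\emptyset$.
\end{proof}

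\section{Classification of harmonic four-manifolds}\label{sec:classification}

\begin{theorem}\label{thm:main}
The following $4$-dimensional metrics are harmonic:
\begin{enumerate}[label=\emph{(\roman*)}]
\item metrics of constant curvature;
\item definite and neutral K\"ahler metrics of constant holomorphic sectional curvature;
\item the metrics \eqref{eq:metric} with $\rho=\kappa\Phi$.
\end{enumerate}
Conversely, let $(M,g)$ be a connected harmonic $4$-manifold of any signature. If its scalar curvature is not zero, then every point has a neighborhood isometric to an open subset of one of these spaces. If the scalar curvature is zero, then the same holds for every point outside the boundary of the set $\{R=0\}$.
\end{theorem}

\begin{proof}
The first two classes are well known to be harmonic, and the third one is harmonic by Proposition \ref{prop:model}.

If $s\ne0$ and the Weyl tensor is non-zero somewhere, then by Proposition \ref{prop:parallel} and \eqref{eq:eigen}, the constant of Lemma \ref{lem:half} is $s^2/24$, so the Weyl tensor is nowhere zero. On open sets where the Weyl tensor vanishes, the curvature is constant. Thus it is enough to consider a point $p$ at which the Weyl tensor is not zero. Let $\C\sigma$ be the line given by Proposition \ref{prop:parallel} and $\N=\ker\sigma$. The conjugate plane field $\overline\N$ is also parallel.

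Suppose that $\overline\N\ne\N$. The decomposition $T_\C M=\N\oplus\overline\N$ defines a K\"ahler structure $J$. By \eqref{eq:eigen}, $W=-\frac s{12}$ on the span of $\sigma$ and $\bar\sigma$, so the K\"ahler form is an eigenform with eigenvalue $\frac s6$. For a unit vector $v$, the form $\iota_+(Jv)$ is proportional to the K\"ahler form, and \eqref{eq:Rv} gives $R_v(Jv)=\frac s6Jv$. This is case (ii).

Suppose now that $\N$ is real. Then the signature is neutral, and the normal form is known from \cite{DGV,CGGV,DM}; we include a short derivation. By a theorem of Walker \cite{Wa50}, a neutral $4$-dimensional metric with a parallel field $\N$ of null planes is locally of the form \eqref{eq:Walker}, with $\N$ spanned by $\partial^1,\partial^2$. As $g$ is Einstein and $W^-=0$, the curvature tensor is invariant under $\mathrm{SL}(S')$, which acts on $\N=\ker o\otimes S'$ by the standard representation. By \eqref{eq:curv}, the numbers $\partial^k\partial^lB_{ij}$ are the components of an invariant endomorphism of the symmetric square of $\N$. Schur's lemma yields
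\[
\partial^k\partial^lB_{ij}=4\kappa(\delta_i^k\delta_j^l+\delta_j^k\delta_i^l)
\]
with a smooth function $\kappa$. By Lemma \ref{lem:Jacobi}~(i), $4\kappa$ is an eigenvalue of $R_v$ for unit vectors $v$. These eigenvalues are constant by \eqref{eq:Rv} and \eqref{eq:eigen}, so $\kappa$ is constant. Integrating twice in $\xi$, we obtain \eqref{eq:metric}, and $\rho=\kappa\Phi$ by Proposition \ref{prop:model}.
\end{proof}

The theorem contains the results of \cite{Wa49} and \cite{LW} in dimension $4$, as class (iii) occurs only in neutral signature.

Fix $\kappa\ne0$ from now on. Then $\Phi=\rho/\kappa$, so the model metric is determined by $\nabla^\Sigma$. With $B_{ij}$ as in \eqref{eq:Walker} and $\mu=\xi(\dot x)$, the Euler--Lagrange equations of its geodesics $(x(t),\xi(t))$ are
\begin{equation}\label{eq:geod}
\nabla^\Sigma_t\dot x=4\kappa\mu\,\dot x,\qquad \frac d{dt}\bigl(\dot\xi_i+B_{ij}\dot x^j\bigr)=\tfrac12(\partial_iB_{jk})\,\dot x^j\dot x^k .
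\end{equation}
In particular, the geodesics that are not contained in a fiber project onto the unparameterized geodesics of $\Sigma$. A diffeomorphism of surfaces is called projective if it preserves unparameterized geodesics. The following proposition is essentially contained in \cite{DM}.

\begin{proposition}\label{prop:proj}
\begin{enumerate}[label=\emph{(\roman*)}]
\item A projective diffeomorphism lifts to an isometry of the model metrics.
\item An isometry between connected open subsets of two model spaces locally covers a projective diffeomorphism, unless these subsets are locally symmetric.
\item The model metric is locally symmetric if and only if $\nabla^\Sigma$ is projectively flat.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Adding $\Upsilon_i\delta_j^k+\Upsilon_j\delta_i^k$ to $\Gamma_{ij}^k$ adds the symmetric part of $\Upsilon\otimes\Upsilon-\nabla^\Sigma\Upsilon$ to $\rho$. Substitution into \eqref{eq:metric} shows that $\xi\mapsto\xi+\Upsilon/(2\kappa)$ is an isometry from the old metric to the new one.

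(ii) By \eqref{eq:eigen}, the vertical plane field $\N$ belongs to that half of the $2$-forms on which the Weyl tensor is not zero. If this half has another parallel null line, then $\Omega$ is parallel and $\psi=0$ in \eqref{eq:W}, so the metric is locally symmetric. Otherwise, an isometry maps $\N$ to $\N$. It then descends locally to the base and preserves the projections of the geodesics.

(iii) The flat projective structure gives the symmetric space $\mathrm{SL}(3,\R)/\mathrm{GL}(2,\R)$, see \cite{DM}. Conversely, if the metric is locally symmetric, then both real planes $\N_\pm$ are parallel, and $\psi=0$. The curvature tensor is then determined by $s$ and this pair of transversal null planes. Hence there is a local isometry to $\mathrm{SL}(3,\R)/\mathrm{GL}(2,\R)$ mapping $\N$ to $\N$, and it covers a projective map.
\end{proof}

Thus, up to homothety, the local classification of non-symmetric harmonic $4$-manifolds with $s\ne0$ is that of non-flat projective surfaces.

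\section{Complete non-homogeneous harmonic manifolds}\label{sec:complete}

Consider a geodesic of a model metric with $\dot x\ne0$, and let $E$ be the constant squared norm of its velocity. Write $x(t)=c(\tau(t))$, where $c$ is an affinely parameterized geodesic of $\Sigma$ and $\dot\tau>0$.

\begin{lemma}\label{lem:Hill}
If $f''+\rho(c',c')f=0$, then the function $y(t)=\dot\tau(t)^{-1/2}f(\tau(t))$ satisfies
\[
\dot y=\dot\tau^{1/2}\bigl(f'-2\kappa\,\xi(c')f\bigr),\qquad\ddot y+\kappa Ey=0 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:geod}, $\ddot\tau=4\kappa\mu\dot\tau$, and $\mu=\dot\tau\,\xi(c')$. This gives the first formula and
\[
\ddot y=\bigl(-2\kappa\dot\mu+4\kappa^2\mu^2-\rho(\dot x,\dot x)\bigr)y .
\]
On the other hand, $\dot\mu=(\nabla_t^\Sigma\xi)(\dot x)+4\kappa\mu^2$, so by \eqref{eq:metric},
\[
E=2(\nabla^\Sigma_t\xi)(\dot x)+4\kappa\mu^2+\rho(\dot x,\dot x)/\kappa=2\dot\mu-4\kappa\mu^2+\rho(\dot x,\dot x)/\kappa .\qedhere
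\]
\end{proof}

\begin{theorem}\label{thm:complete}
Let $h$ be a Riemannian metric on $S^2$ with positive, non-constant Gaussian curvature $K$. Then the model metric of its Levi-Civita connection with $\kappa=-\frac14$ makes $T^*S^2$ a simply connected, geodesically complete harmonic manifold with the volume density of $\C\mathbf H^2$. This manifold is not locally homogeneous.
\end{theorem}

\begin{proof}
Harmonicity was shown in Proposition \ref{prop:model}. The geodesics tangent to a fiber are affinely parameterized straight lines. For any other geodesic, let $c\colon\R\to S^2$ have unit speed, and let $f_1,f_2$ be independent solutions of $f''+(K\circ c)f=0$. As $K$ has a positive lower bound, the zeros of the solutions are unbounded in both directions, so $F=[f_1:f_2]\colon\R\to\R\mathbf P^1$ is a covering map. By Lemma \ref{lem:Hill}, $F\circ\tau=[y_1:y_2]$, where $y_1,y_2$ are independent solutions of an equation with constant coefficients. This map extends to a local diffeomorphism $\R\to\R\mathbf P^1$. Lifting it through $F$, we extend $\tau$ to $\R$ with $\dot\tau>0$. Hence $x=c\circ\tau$ and $\mu=\ddot\tau/(4\kappa\dot\tau)$ extend smoothly to $\R$. Since
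\[
B_{ij}\dot x^j=4\kappa\mu\,\xi_i-2\Gamma_{ij}^k\xi_k\dot x^j+\Phi_{ij}\dot x^j
\]
and $\partial_iB_{jk}$ is affine in $\xi$, the second equation of \eqref{eq:geod} is now an inhomogeneous linear equation for $\xi$ with smooth coefficients. So $\xi$ extends to $\R$ as well, and the metric is complete.

The Cotton tensor $\nabla^\Sigma_i\rho_{jk}-\nabla^\Sigma_j\rho_{ik}=(\partial_iK)h_{jk}-(\partial_jK)h_{ik}$ is a projective invariant of a surface, and it vanishes identically exactly in the projectively flat case (see \cite{BDE}). Its zeros are the critical points of $K$. By Proposition \ref{prop:proj}~(iii), $T^*S^2$ is not locally symmetric. If it were locally homogeneous, then none of its open subsets would be locally symmetric. By Proposition \ref{prop:proj}~(ii), a maximum point of $K$ could be moved to any point of $S^2$ by a local projective map. Then $dK$ would vanish everywhere, a contradiction.
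\end{proof}

For example, every ellipsoid other than a round sphere gives a real analytic harmonic manifold of this kind.

\section{Distance-like isoparametric functions}\label{sec:isop}

Csik\'os and Horv\'ath \cite{CH} observed that in a Damek--Ricci space, a suitable multiple of the function $\cosh^2(d(\cdot,x_0)/2)$ remains isoparametric when the center $x_0$ is moved to infinity and beyond. Their idea also works for the model metrics, without homogeneity.

For points $x_0,x$ of a convex open set $V\subset\Sigma$, let $c\colon[0,1]\to V$ be the geodesic from $x_0$ to $x$. Given $\xi_0\in T^*_{x_0}\Sigma$, $\xi\in T_x^*\Sigma$, and $\lambda\in\R$, let $f_0,f_1$ be the solutions of $f''+\rho(c',c')f=0$ with
\[
f_0(0)=\lambda,\quad f_0'(0)=2\kappa\,\xi_0(c'(0)),\qquad f_1(1)=1,\quad f_1'(1)=2\kappa\,\xi(c'(1)).
\]
Define $D(x,\xi)=f_0(1)f_1(0)$. We regard $[\xi_0:\lambda]$ as the center of $D$, a point of the projective closure of the fiber over $x_0$. It is at infinity if $\lambda=0$.

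\begin{proposition}
If $V$ is small enough, then for all $x_0\in V$, $\xi_0$, and $\lambda$, we have on $T^*V$
\[
g(\nabla D,\nabla D)=4\kappa D(\lambda-D),\qquad\Delta D=4\kappa(\lambda-3D).
\]
\end{proposition}

\begin{proof}
Suppose first that $\lambda=1$ and that $(x_0,\xi_0)$ and $(x,\xi)$ lie in a small convex open set $\mathcal O\subset T^*\Sigma$, with $x\ne x_0$. Join them by a geodesic defined on $[0,1]$, and put $z^2=\kappa E$. The functions $y_0,y_1$ assigned to $f_0,f_1$ by Lemma \ref{lem:Hill} satisfy $\dot y_0(0)=\dot y_1(1)=0$. Thus $y_0(1)=y_0(0)\cos z$ and $y_1(0)=y_1(1)\cos z$, which gives $D=\cos^2z$. By the Gauss lemma and \eqref{eq:density}, for a function $\varphi$ of $z$,
\[
g(\nabla\varphi,\nabla\varphi)=\kappa\,\varphi'(z)^2,\qquad\Delta\varphi=\kappa\bigl(\varphi''(z)+(3\cot z-\tan z)\varphi'(z)\bigr).
\]
Both identities follow on $\mathcal O\times\mathcal O$. They are polynomial in $\xi$ and $\xi_0$, so they hold for all covectors if $V$ is contained in the projection of $\mathcal O$. Since $D$ is linear in $(\xi_0,\lambda)$, they extend to $\lambda\ne0$ by scaling, and to $\lambda=0$ by continuity.
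\end{proof}

For $\kappa=-\frac14$ and $\lambda=4t_0$, these are the equations obtained in \cite[Theorem~6.1]{CH} in the case of $\C\mathbf H^2$.

\section{Non-homogeneous examples in higher dimensions}\label{sec:higher}

In dimension at least $5$, one can deform the spaces of constant curvature as well. It is enough to make a simply harmonic metric of the classical type \cite{RWW} into a metric cone.

\begin{theorem}
For all $p,q\ge2$, there is a harmonic manifold of signature $(p,q)$ with non-zero scalar curvature which is not locally homogeneous. If $p\ne q$ or $p=q=2$, it can be chosen simply connected and geodesically complete.
\end{theorem}

\begin{proof}
Theorem \ref{thm:complete} covers $p=q=2$. Let $p\ne q$. Changing the sign of the metric, we may assume that $p<q$. Use coordinates $X\in\R^{p+1}\setminus\{0\}$, $\Xi\in\R^{p+1}$, $Y\in\R^{q-p-1}$. Let $\pi(X)=X/|X|$, take a symmetric $2$-tensor $\Phi$ on $S^p$, and set
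\[
\bar g=2\,dX\cdot d\Xi-|dY|^2+|X|^2\pi^*\Phi,\qquad Z=2X\cdot\Xi-|Y|^2 .
\]
Dilations are homotheties of $\bar g$, and the position vector field is the gradient of $Z/2$. Thus $\{Z>0\}$ is the metric cone over the quadric $M=\{Z=1\}\cong S^p\times\R^q$, whose induced metric $g$ has signature $(p,q)$.

The geodesic equations of $\bar g$ have the form $\ddot X=0$, $\ddot Y=0$, $\ddot\Xi=H(X,\dot X)$, where $H$ is quadratic in $\dot X$. Hence the differential of the exponential map is unipotent. As $\det\bar g$ is constant, the density of $\bar g$ is $1$. For a unit vector $v\in T_oM$, the exponential map of the cone at $o$ sends the vector with radial part $a\cos r-1$ and tangential part $(a\sin r)v$ to the point $a\cdot\exp_o(rv)$. Comparing volume elements, we obtain $\omega(rv)=(\sin r/r)^{p+q-1}$. For $g(v,v)=-1$, the same holds with hyperbolic functions. So $M$ is harmonic, with the scalar curvature of the unit sphere.

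A geodesic of $M$ whose velocity has squared norm $E$ satisfies
\[
\ddot X=-EX,\qquad\ddot Y=-EY,\qquad\ddot\Xi=-E\,\Xi+H(X,\dot X).
\]
If the constant bivector $X\wedge\dot X$ is not zero, then $X$ never vanishes, and the solution exists for all times. Otherwise $H(X,\dot X)=0$, because the rays of the cone are geodesics. The curve is then a geodesic of the undeformed quadric, which is complete and avoids $X=0$.

Choose $\Phi$ so that it vanishes on an open set and $|X|^2\pi^*\Phi=X_2^2\,\bigl(d(X_1/X_0)\bigr)^2$ near $X=(1,0,\dots,0)$. At the latter value of $X$, the first derivatives of $\bar g$ vanish and $|\bar R_{1212}|=\frac12\partial_2^2\bar g_{11}=1$. Thus $g$ has constant curvature $1$ on an open set but not everywhere, so it is not locally homogeneous.

For $p=q\ge3$, the same construction with $X\in\R^p\setminus\{0\}$, $\Xi\in\R^p$, $Y\in\R$, and the signs of $|dY|^2$ and $|Y|^2$ reversed gives an incomplete example.
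\end{proof}

By \cite{LW}, the assumption $p,q\ge2$ cannot be weakened for indefinite metrics.

\begin{thebibliography}{99}

\bibitem{Be} A.~L.~Besse, \emph{Manifolds all of whose geodesics are closed}, Springer, Berlin, 1978.

\bibitem{BDE} R.~Bryant, M.~Dunajski, and M.~Eastwood, Metrisability of two-dimensional projective structures, \emph{J. Differential Geom.} 83 (2009), 465--499.

\bibitem{CGGV} E.~Calvi\~no-Louzao, E.~Garc\'ia-R\'io, P.~Gilkey, and R.~V\'azquez-Lorenzo, The geometry of modified Riemannian extensions, \emph{Proc. R. Soc. A} 465 (2009), 2023--2040.

\bibitem{CR} E.~T.~Copson and H.~S.~Ruse, Harmonic Riemannian spaces, \emph{Proc. Roy. Soc. Edinburgh} 60 (1940), 117--133.

\bibitem{CH} B.~Csik\'os and M.~Horv\'ath, Sphere-like isoparametric hypersurfaces in Damek--Ricci spaces, arXiv preprint, 2024.

\bibitem{DR} E.~Damek and F.~Ricci, A class of nonsymmetric harmonic Riemannian spaces, \emph{Bull. Amer. Math. Soc.} 27 (1992), 139--142.

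\bibitem{De08} A.~Derdzinski, Connections with skew-symmetric Ricci tensor on surfaces, \emph{Results Math.} 52 (2008), 223--245.

\bibitem{De09} A.~Derdzinski, Non-Walker self-dual neutral Einstein four-manifolds of Petrov type III, \emph{J. Geom. Anal.} 19 (2009), 301--357.

\bibitem{DGV} J.~C.~D\'iaz-Ramos, E.~Garc\'ia-R\'io, and R.~V\'azquez-Lorenzo, Four-dimensional Osserman metrics with nondiagonalizable Jacobi operators, \emph{J. Geom. Anal.} 16 (2006), 39--52.

\bibitem{DM} M.~Dunajski and T.~Mettler, Gauge theory on projective surfaces and anti-self-dual Einstein metrics in dimension four, \emph{J. Geom. Anal.} 28 (2018), 2780--2811.

\bibitem{He} J.~Heber, On harmonic and asymptotically harmonic homogeneous spaces, \emph{Geom. Funct. Anal.} 16 (2006), 869--890.

\bibitem{Li} A.~Lichnerowicz, Sur les espaces riemanniens compl\`etement harmoniques, \emph{Bull. Soc. Math. France} 72 (1944), 146--168.

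\bibitem{LW} A.~Lichnerowicz and A.~G.~Walker, Sur les espaces riemanniens harmoniques de type hyperbolique normal, \emph{C. R. Acad. Sci. Paris} 221 (1945), 394--396.

\bibitem{Ni} Y.~Nikolayevsky, Two theorems on harmonic manifolds, \emph{Comment. Math. Helv.} 80 (2005), 29--50.

\bibitem{PR} R.~Penrose and W.~Rindler, \emph{Spinors and space-time}, Vols.~1 and 2, Cambridge University Press, 1984 and 1986.

\bibitem{RWW} H.~S.~Ruse, A.~G.~Walker, and T.~J.~Willmore, \emph{Harmonic spaces}, Edizioni Cremonese, Rome, 1961.

\bibitem{Sz} Z.~I.~Szab\'o, The Lichnerowicz conjecture on harmonic manifolds, \emph{J. Differential Geom.} 31 (1990), 1--28.

\bibitem{Wa49} A.~G.~Walker, On Lichnerowicz's conjecture for harmonic 4-spaces, \emph{J. London Math. Soc.} 24 (1949), 21--28.

\bibitem{Wa50} A.~G.~Walker, Canonical form for a Riemannian space with a parallel field of null planes, \emph{Quart. J. Math. Oxford Ser. (2)} 1 (1950), 69--79.

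\bibitem{Wan} X.~Wan, The Lichnerowicz conjecture for closed harmonic manifolds, arXiv:2612.21480, 2026.

\end{thebibliography}
\end{document}
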